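\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}

\begin{document}

\subjclass[2020]{32S65, 37F75, 14Q20}
\keywords{holomorphic foliation, Poincar\'e problem, algebraic integrability, holonomy}

\title{The Poincar\'e problem for nonsingular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a nonsingular holomorphic foliation, of any rank and codimension, on a projective manifold, both defined over the algebraic numbers. We show that if the leaves of $\F$ are algebraic, then their degrees admit a bound that can be computed from the equations of $\F$. Hence algebraic integrability is decidable for such foliations. No assumption is made on the geometry of the leaves, on their holonomy or on the leaf space.
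\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e asked how to recognize, from an algebraic differential equation, whether all its solutions are algebraic. He observed that the question becomes a finite computation once the degree of the solutions is bounded.

Most of the work on this problem concerns the plane. Cerveau and Lins Neto \cite{CL} and Carnicer \cite{Car} bounded the degree of an invariant curve under hypotheses on the singularities. Cano, Fortuny Ayuso and Rib\'on \cite{CFR} solved the local problem for a branch, and the last two treated reducible curves \cite{FR}. Galindo and Monserrat \cite{GM} dealt with one dicritical divisor, and Pereira and Svaldi \cite{PS} with leaves of bounded genus. Recently Huang, Liu and Zhang \cite{HLZ} proved that algebraic integrability is decidable on every projective surface. Their proof rests on the list of Euclidean orbifold curves, so it needs a one-dimensional leaf space.

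Much less is known in higher codimension. The classical case is that of linear equations, settled by Singer \cite{Sin} by means of Jordan's theorem on finite linear groups. Linear foliations on abelian varieties can be handled by computing endomorphism rings \cite{Lom}. In both cases the holonomy lies in an algebraic group that is known in advance. This paper treats nonsingular foliations of arbitrary codimension, for which no such group is given.

The absence of singularities does not provide a bound in terms of discrete invariants. On the square of an elliptic curve, the linear foliations of rational slope have algebraic leaves of unbounded degree; the counterexamples of Lins Neto \cite{LN} are quotients of such linear foliations. Likewise, a flat line bundle $L$ of order $k$ over a curve defines a nonsingular foliation on $\PP(\OO\oplus L)$ whose general leaf has $k$ sheets. Any bound must therefore depend on the arithmetic of the coefficients, and what one can ask is that it be computable.

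A nonsingular foliation on a projective manifold is \emph{algebraically integrable} if its leaves are compact.

\begin{main}
Fix $q_0\geq 1$. There is an algorithm that, given a projective manifold $X\subset\PP^M$ and a nonsingular foliation $\F$ of codimension at most $q_0$ on $X$, both defined over $\Qb$, computes an integer $b(X,\F)$ with the following property: if $\F$ is algebraically integrable, then all its leaves have degree at most $b(X,\F)$. In particular, the algebraic integrability of $\F$ is decidable.
\end{main}

The dimension of $X$ is unrestricted. We fix $q_0$ only because the algorithm uses a constant of Hacon, McKernan and Xu, which depends on $q_0$ and is not explicit. The theorem extends to singular foliations that have a nonsingular generically finite pull-back (Corollary \ref{cor:virtual}). We do not solve the problem for arbitrary singular foliations of codimension at least two; Remark \ref{rem:sing} explains the obstacle.

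The main step is to find one leaf inside a hypersurface of bounded degree (Theorem \ref{teo:key}), in the spirit of a question raised for the plane in \cite{CLP}. Induction then yields a leaf of bounded degree, whose linear holonomy determines the degree of the general leaf. If the fundamental group of the leaf space has an infinite linear image, the hypersurface comes from a Shafarevich or an Albanese map. Otherwise, a cohomological formula computes the mass of the Fubini--Study form averaged along the leaves (Proposition \ref{pro:mass}). Assuming that there is no such hypersurface, we deduce a Lipschitz bound for all the holonomy maps (Theorem \ref{teo:lip}). Here we adapt the construction of inverse branches of Briend and Duval \cite{BD}, in the form given by Dinh and Sibony \cite{DS}. Leaves of large degree now force holonomy maps close to the identity, as in Jordan's theorem and in the theory of collapsed manifolds \cite{CFG}. A flux argument shows that one of these maps has fixed points, and its fixed locus has bounded degree.

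\section{The mass formula}

Let $X\subset\PP^M$ be a connected projective manifold of dimension $n$, and $\F\subset T_X$ an involutive subbundle of rank $r\geq1$ and codimension $q$, with $1\leq q\leq q_0$. Both are defined over $\Qb$. We denote by $H$ the hyperplane class, by $\omega$ the Fubini--Study form representing it, and by $\NN=T_X/\F$ the normal bundle with the quotient metric. We set $dd^c=\frac i\pi\partial\bar\partial$.

\begin{defi}
A constant is \emph{effective} if it is computed from $(X,\F)$, and from constants chosen before it, by an algorithm that depends only on $q_0$ and halts whether or not $\F$ is algebraically integrable. The letter $C$ denotes positive effective constants that may change from line to line.
\end{defi}

Fix a finite atlas of flow boxes $P_i\times U_i$, with coordinates $(w,z)$, in which the plaques are $\{z=\mathrm{const}\}$. By Cauchy's existence theorem we may assume that their number, their sizes and the derivatives of the charts and their inverses are effectively controlled, and that much smaller concentric boxes still cover $X$. We shrink the boxes a bounded number of times without comment. The constants in the Cauchy, mean value, Harnack and $L^2$ estimates below depend explicitly on these data, so they are effective.

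\begin{defi}
We say that $\F$ is \emph{$D$-dense} if no nonzero section of $\OO_X(D)$ vanishes identically on a leaf.
\end{defi}

A $D$-dense foliation is $D'$-dense for $D'\leq D$. It has no proper invariant subvariety of degree at most $D$, since such a subvariety is cut out by forms of degree $D$.

\begin{rem}\label{rem:dense}
$D$-density is decidable. On $X\times\PP(H^0(\OO_X(D)))$, let $I_k$ be the ideal generated by the derivatives of order at most $k$ of the universal section along $\F$. This chain is constant from the first $k$ with $I_k=I_{k+1}$. For this $k$, which we can compute, $I_k$ defines the set of pairs $(x,[\sigma])$ such that $\sigma$ vanishes on the leaf through $x$.

If this set is empty, quantifier elimination over the reals gives an effective positive lower bound for the leafwise $k$-jets of the sections of norm one. By the Cauchy estimates,
\begin{equation}\label{equ:plaque}
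\sup_X|\sigma|^2\leq C\int_{P_i\times\{z\}}|\sigma|^2
\end{equation}
for every plaque and every $\sigma\in H^0(\OO_X(D))$.
\end{rem}

From now until the proof of the Main Theorem, $\F$ is algebraically integrable and $N$ is the degree of its general leaf. We recall the consequences of Reeb stability (see \cite{Per,HV}). Every leaf has a finite, hence linearizable, holonomy group $G$, and has degree $N/|G|$. The leaf space is a compact complex orbifold $\B$ with charts $U/G$, where $U$ is a small transversal. The projection $f:X\to\B$ is a fibre bundle in the orbifold sense. The group $\Pi=\pi_1^{\rm orb}(\B)$ is the quotient of $\pi_1(X)$ by the image of the fundamental group of a general leaf.

The holonomy groupoid $\G=X\times_\B X$ is a compact complex manifold. Its source and target maps $s,t:\G\to X$ are submersions, and $s^{-1}(x)$ is the holonomy cover of the leaf through $x$. Thus $\mu_x=t^*\omega^r/N$ is a probability measure on $s^{-1}(x)$. Composition with an arrow from $x$ to $y$ carries $\mu_y$ to $\mu_x$. Each arrow $\gamma$ has a differential $D\gamma:\NN_{s(\gamma)}\to\NN_{t(\gamma)}$.

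\begin{rem}\label{rem:hol}
If a holomorphic map $g$ between transversals satisfies $f\circ g=f$, then its germ at any point $z$ is a holonomy germ. Indeed, after composing with a holonomy map we may suppose $g(z)=z$. Then $g(z')\in G\cdot z'$ for $z'$ near $z$, and so $g\in G$ by analyticity.
\end{rem}

\begin{defi}
A current on $X$ is \emph{basic} if in every flow box it is pulled back from the transversal. For a closed positive $(r+1,r+1)$-current $\alpha$ on $X$ we set
\[ A(\alpha)=\frac1N\,s_*t^*\alpha=\frac1N\,f^*f_*\alpha . \]
It is a basic closed positive $(1,1)$-current. The \emph{mass} of such a current $T$ is $\int T\wedge\omega^{n-1}$. We define $\Omega=A(\omega^{r+1})$.
\end{defi}

The form $\Omega$ is smooth. As a Hermitian form on $\NN_x$ it is
\begin{equation}\label{equ:omega}
|v|_\Omega^2=(r+1)\int|D\gamma(v)|^2\,d\mu_x(\gamma),
\end{equation}
so it defines a K\"ahler metric on $\B$. We shall compute its mass under the hypothesis
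\begin{equation}\label{equ:fin}\tag{$*$}
\text{every representation $\Pi\to\mathrm{GL}_k(\C)$, $k\geq1$, has finite image.}
\end{equation}
By induction of representations, \eqref{equ:fin} implies $\mathrm{Hom}(\Pi',\C)=0$ for every subgroup $\Pi'$ of finite index. Let us first dispose of the other case.

\begin{pro}\label{pro:rep}
There is an effective $D_1$ such that \eqref{equ:fin} holds if $\F$ is $D_1$-dense.
\end{pro}

We use three known results.
\begin{enumerate}
\item[(a)] If a representation of the fundamental group of a projective manifold has torsion-free image and semisimple Zariski closure, then the base of its Shafarevich map is of general type \cite{Zuo}, \cite[Th\'eor\`eme 1]{CCE}. This rational map depends only on the kernel of the representation. It contracts a submanifold through a very general point exactly when the fundamental group of that submanifold has finite image.
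\item[(b)] The quotient of a subvariety of an abelian variety by its connected stabilizer is of general type \cite[Theorem 10.9]{Ue}.
\item[(c)] For each $j$ there is $m_j$ such that, if a finite group $G$ acts on a projective $j$-fold $S$ of general type, then the $G$-invariant $m_j$-canonical forms map $S/G$ birationally onto its image. This is \cite[Theorem 1.3]{HMX}, applied to $S/G$ and its branch divisor, whose coefficients have the form $1-1/k$.
\end{enumerate}

\begin{proof}
Suppose that $\Pi$ has an infinite linear image, and let $\mathbf G$ be the identity component of its Zariski closure. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] there is a finite \'etale Galois cover $X'\to X$ with an equivariant dominant rational map, constant on the general leaf, to a positive-dimensional variety $S$ of general type;
\item[(ii)] an \'etale cover of $X$, of degree bounded explicitly in terms of $q$, has a nonconstant morphism to an abelian variety that is constant on the leaves.
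\end{enumerate}

If $\mathbf G$ is not solvable, compose with the adjoint action on the Lie algebra of $\mathbf G$ modulo its radical. By Selberg's lemma the new image has a torsion-free normal subgroup of finite index with connected, nontrivial, semisimple Zariski closure. On the corresponding cover, (a) gives (i).

If $\mathbf G$ is solvable, a normal subgroup of finite index of $\Pi$ maps onto $\mathbb Z$. Let $X'\to X$ be the corresponding cover, with group $G$. The quotient $E$ of $\mathrm{Alb}(X')$ by the image of the Albanese variety of a general leaf is nonzero. The map $X'\to E$ contracts the leaves and is equivariant for an affine action of $G$. Its image generates $E$. If it is not onto, (b) gives (i). If it is onto, then $\dim E\leq q$. By Minkowski's theorem the kernel $G_0$ of the action of $G$ on $H_1(E,\mathbb Z)$ has bounded index. It acts on $E$ by translations, so $X'/G_0\to E/G_0$ gives (ii).

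In case (i), take a smooth equivariant model of $S$ and let $j=\dim S$. The forms provided by (c) pull back to $X'$ and descend to $X$. We obtain nonzero sections $\sigma_1,\sigma_2$ of $(\bigwedge^jT_X^*)^{\otimes m_j}$ with $\sigma_1=h\sigma_2$, where $h$ is a nonconstant rational first integral. The zero divisor of $h$ is invariant and $\sigma_1$ vanishes on it. The bundle embeds in a sum of copies of $\OO_X(D)$ for an effective $D$, so $\F$ is not $D$-dense.

For case (ii), list the \'etale covers $X''\to X$ of the allowed degrees. A triangulation of $X$ gives their number, and enumeration finds them. For each one, find by enumeration a morphism $a:X''\to E''$ to an abelian variety that induces an isomorphism on holomorphic $1$-forms, and compute a basis of $\mathrm{End}(E'')\otimes\Q$ (see \cite{Lom} and \cite[\S5.2]{HLZ}). The condition that $e\circ a$ be constant on the leaves is $\Q$-linear in the endomorphism $e$, so we can find a nonzero solution whenever there is one. In case (ii) there is one for some $X''$, by Poincar\'e's reducibility theorem. A fibre of $e\circ a$ then projects onto a proper invariant algebraic subset of $X$, whose degree we compute.
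\end{proof}

\begin{pro}[Mass formula]\label{pro:mass}
Assume \eqref{equ:fin}, and let $W$ be the image of $H^1(X,\NN^*)$ in $H^1(X,T_X^*)=H^{1,1}(X)$. Then $[\Omega]$ is the unique $L\in W$ such that
\begin{equation}\label{equ:mass}
(L-H)\cdot\alpha_1\cdots\alpha_{q-1}\cdot H^r=0\qquad\text{for all }\alpha_1,\dots,\alpha_{q-1}\in W .
\end{equation}
In particular, the mass $L\cdot H^{n-1}$ of $\Omega$ has an effective bound.
\end{pro}

\begin{proof}
The local system $R^1f_*\C$ on $\B$ has finite monodromy, and the finite covers of $\B$ have first Betti number zero. Hence $H^1(\B,R^1f_*\C)=0$. By the Leray spectral sequence, a class in $H^2(X,\C)$ that vanishes on the general leaf comes from $\B$. This applies to the elements of $W$. Conversely, a closed basic $(1,1)$-form is a $\bar\partial$-closed $(0,1)$-form with values in $\NN^*$. Therefore $W=f^*H^{1,1}(\B)$.

The class $[\Omega]$ satisfies \eqref{equ:mass} by the projection formula. The difference of two solutions is a class in $H^{1,1}(\B)$ orthogonal to all products of $q-1$ classes of type $(1,1)$. It vanishes by Poincar\'e duality and, if $q\geq2$, the hard Lefschetz theorem on $\B$.

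Finally, \eqref{equ:mass} is a linear system in coherent cohomology over $\Qb$, which we can write down and solve. If its solution is not unique or does not exist, the hypotheses fail and any bound will do.
\end{proof}

\section{The Nonsingular Poincar\'e Problem}

We now turn the bound for the mass of $\Omega$ into pointwise bounds for the holonomy. The first step is to show that density prevents basic currents from concentrating.

Let $T$ be a basic closed positive $(1,1)$-current of mass at most $K$. In each box write $T=dd^c\psi_i(z)$, with $\psi_i$ plurisubharmonic and $\|\psi_i\|_{L^1}\leq C$. Fix a partition of unity $(\chi_i)$ and set $\varphi_T=\sum\chi_i\psi_i$. The differences $\psi_i-\psi_j$ are pluriharmonic and bounded in $L^1$. Hence
\begin{equation}\label{equ:pot}
\|\varphi_T-\psi_i\|_{C^2}\leq C,\qquad \varphi_T\leq C,\qquad \|\varphi_T\|_{L^1}\leq C,\qquad dd^c\varphi_T\geq-C\omega .
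\end{equation}

\begin{defi}
We denote by $\nu(T,z,\rho)$ the average mass of $T$ on the linear discs of radius $\rho$ centred at a point $z$ of a transversal $U_i$.
\end{defi}

\begin{pro}\label{pro:skoda}
Given $K$ and $\eta>0$, there is an effective $D$ with the following property. If $\F$ is $D$-dense, then there are effective $C$ and $\rho>0$ such that every $T$ as above satisfies
\[ \int_Xe^{-2\varphi_T}\omega^n\leq C\qquad\text{and}\qquad\nu(T,z,\rho)\leq\eta\quad\text{for all }z. \]
\end{pro}

\begin{proof}
Let $c=2+4q/\eta$. By \eqref{equ:pot} there is a point $x$ with $\varphi_T(x)\geq-C$. Apply the Ohsawa--Takegoshi theorem in a ball centred at $x$, cut off, and solve the $\bar\partial$-equation with an additional logarithmic pole of the weight at $x$ (see \cite{Dem}). For an effective $D$, depending on $c$ and $K$, this gives $\sigma\in H^0(\OO_X(D))$ with
\[ |\sigma(x)|=1,\qquad\int_X|\sigma|^2e^{-c\varphi_T}\omega^n\leq C . \]
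Since $\psi_i$ is constant on plaques, \eqref{equ:plaque} and Fubini's theorem yield $\int_{U_i}e^{-c\psi_i}\leq C$. This implies the first assertion.

Let $M(\rho)$ be the mean of $\psi_i$ on the sphere of centre $z$ and radius $\rho$. It dominates the mean on the ball, so Jensen's inequality gives $M(\rho)\geq\frac{2q}c\log\rho-C$. Moreover $M$ is a convex function of $\log\rho$ with derivative $\nu(T,z,\rho)$. For a fixed radius $\rho_0$ and $\rho<\rho_0$ we obtain
\[ \nu(T,z,\rho)\log\frac{\rho_0}\rho\leq M(\rho_0)-M(\rho)\leq C+\frac\eta2\log\frac1\rho . \]
The second assertion follows.
\end{proof}

In the remainder of the argument, ``$\F$ is dense enough'' means that $\F$ is $D_2$-dense for an effective $D_2\geq D_1$, large enough for the two applications of Proposition \ref{pro:skoda} below. In particular \eqref{equ:fin} holds and $\Omega$ has effectively bounded mass.

For $\gamma\in\G$ we set $J(\gamma)=|\det D\gamma|^2$.

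\begin{pro}\label{pro:jac}
If $\F$ is dense enough, the function $v(x)=\int|\log J|\,d\mu_x$ has integral at most $C$ on every transversal $\{w\}\times U_i$.
\end{pro}

\begin{proof}
Let $u(x)=\int\log J\,d\mu_x$ and let $\kappa$ be the curvature of $\det\NN$, normalized so that $dd^c\log J=s^*\kappa-t^*\kappa$. Choose $k$ with $-k\omega\leq\kappa\leq k\omega$. Then
\[ dd^cu=\kappa+T_1-T_2,\qquad T_1=k\Omega,\quad T_2=A\big((\kappa+k\omega)\wedge\omega^r\big)\leq2k\Omega . \]
By \eqref{equ:pot}, the function $u-\varphi_{T_1}+\varphi_{T_2}$ has effectively bounded Laplacian, and hence effectively bounded oscillation. Proposition \ref{pro:skoda} shows that $u=a+u_0$, where $a$ is a constant and $\int e^{2|u_0|}\omega^n\leq C$.

Let us bound $a$. Denote by $\theta$ the transverse volume form given by the metric of $\NN$, and put $dV=\theta\wedge\omega^r$. We have $t^*\theta=J\,s^*\theta$. Since $J$ is multiplicative, we also have $u\circ s-u\circ t=\log J$. Thus $s^*(e^u\theta)=t^*(e^u\theta)$, and the measure $s^*(e^u\theta)\wedge s^*\omega^r\wedge t^*\omega^r$ on $\G$ is invariant under inversion. The function $\log J$ changes sign under inversion, so its integral vanishes. In other words $\int ue^u\,dV=0$, that is,
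\[ a=-\int u_0e^{u_0}dV\Big/\int e^{u_0}dV . \]
The numerator is bounded, and the denominator is bounded below by the Cauchy--Schwarz inequality. Hence $|a|\leq C$ and $\|u\|_{L^1}\leq C$.

The identity $t^*\theta=J\,s^*\theta$ also gives $\iint J\,d\mu_x\,dV(x)=\int dV$. As $|\log J|\leq2J-\log J$, we get $\int v\,dV\leq C$. Finally, $v$ has bounded oscillation on every plaque, again because $J$ is multiplicative.
\end{proof}

\begin{teo}\label{teo:lip}
If $\F$ is dense enough, then $\|D\gamma\|\leq C$ for every $\gamma\in\G$.
\end{teo}

\begin{proof}
It suffices to show that, for an effective $C$ and every $x\in X$, the set
\[ E_x=\{\gamma\in s^{-1}(x):\|D\gamma\|\leq C,\ \|D\gamma^{-1}\|\leq C\} \]
satisfies $\mu_x(E_x)>1/2$. Indeed, given an arrow $\delta$ from $x$ to $y$, there is then $\gamma\in E_y$ with $\gamma\delta\in E_x$, and so $\|D\delta\|\leq C^2$.

Fix $x$. Let $Y$ be a general linear section of $X$ of codimension $r$. It is smooth, connected and transverse to the leaf through $x$. Let $Z\subset Y$ be its divisor of tangency with $\F$. As a cycle on $X$, it has class $(K_X+rH+c_1(\NN))\cdot H^r$. The mass of $A(\alpha)$ depends only on the class of $\alpha$, and $A$ preserves positivity. Hence
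\[ \Theta_Y=A([Z]),\qquad\Omega_Y=A(\omega\wedge[Y]) \]
have mass at most $C$ times that of $\Omega$, uniformly in $Y$. Choose a small effective $\eta$, to be specified below. Proposition \ref{pro:skoda} provides a transversal ball $U$, centred at $x$ and of effective radius $\rho$, on which both currents satisfy $\nu(\cdot,x,\rho)\leq\eta$.

The manifold $R=s^{-1}(U)\cap t^{-1}(Y)$ is \'etale over $Y$. The map $s:R\to U$ is proper of degree $N$, and its critical divisor is $t^*Z$. It is unramified over $x$, so its local sections define $N$ germs $h_1,\dots,h_N:(U,x)\to Y$.

For almost every linear disc $\Delta\subset U$ of radius $\rho$ centred at $x$, the preimage of $\Delta$ in $R$ is a smooth curve, finite over $\Delta$, with total ramification $N\int_\Delta\Theta_Y$. A component of degree $k\geq2$ has ramification at least $k-1\geq k/2$. So at most $2N\int_\Delta\Theta_Y$ of the germs $h_j|_\Delta$ fail to extend to $\Delta$. The areas of the other ones add up to at most $N\int_\Delta\Omega_Y$. Call $\Delta$ \emph{good for $j$} if $h_j$ extends to $\Delta$ with area at most $\sqrt\eta$. The proportion of pairs $(j,\Delta)$ that are not good is at most $2\eta+\sqrt\eta\leq3\sqrt\eta$. Therefore, except for at most $6\sqrt\eta N$ indices $j$, at least half of the discs are good for $j$.

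Fix a nonexceptional $j$. By the area--diameter inequality \cite[Appendix]{BD}, the image of the half-size disc $\frac12\Delta$ has diameter at most $C\eta^{1/4}$ for every good $\Delta$. We extend $h_j$ to a ball by the argument of Sibony and Wong \cite{SW}. Expand it in homogeneous polynomials, using affine coordinates centred at $h_j(x)$. The Cauchy estimates bound each term along the good directions. The supremum on the unit sphere of a homogeneous polynomial of degree $k$ is at most $C^k$ times its supremum on any set of directions of measure $1/2$. Hence $h_j$ extends to the ball $U'$ of radius $\rho/C$, with image of diameter at most $C\eta^{1/4}$. These constants do not depend on $\eta$. We choose $\eta$ so that $6\sqrt\eta\leq1/10$ and the image lies in a flow box.

Since $f\circ h_j=f$ on $U'$, Remark \ref{rem:hol} shows that $h_j$ induces a holonomy germ $\gamma_j(z)\in R$ at every $z\in U'$. Distinct sections $\gamma_j$ are disjoint, being local inverses of $s$. The Cauchy estimates give $\|D\gamma_j(x)\|\leq C$, and $\log J(\gamma_j(z))$ is the sum of a pluriharmonic function and a function bounded by $C$.

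Now choose $Y$ at random, for the unitarily invariant measure, and $j$ uniformly. By Crofton's formula, $\gamma_j(x)$ has law $\mu_x$. The same formula, applied at each $z\in U'$, bounds the expectation of
\[ \int_{U'}|\log J(\gamma_j(z))| \]
by $\int_{U'}v\leq C$, where exceptional indices contribute zero. Thus, with probability at least $4/5$, the index $j$ is nonexceptional and this integral is at most $10C$. In that event the mean value property bounds $|\log J(\gamma_j(x))|$, and therefore $\|D\gamma_j(x)^{-1}\|$. So $\mu_x(E_x)\geq4/5$.
\end{proof}

\begin{cor}\label{cor:geom}
If $\F$ is dense enough, every holonomy germ extends to a transversal ball of effective radius. In the flow boxes, the K\"ahler metric $\Omega$ is effectively bounded below, and its derivatives of any fixed order are effectively bounded.
\end{cor}

\begin{proof}
Along any chain of plaques, the successive images of a ball of radius $\rho$ have diameter at most $C\rho$. For small $\rho$ they remain in the domains of the transition maps, which proves the first claim. The lower bound for $\Omega$ follows from \eqref{equ:omega}.

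Let $\Omega_i$ be the form on $U_i$ obtained by integrating $\chi_i\omega^{r+1}$ along the plaques. Near a point $z$ of a transversal we have
\[ \Omega=\frac1N\sum_i\sum_\gamma\gamma^*\Omega_i, \]
where $\gamma$ runs over the holonomy germs from $z$ to $U_i$. These germs correspond to disjoint plaques in the holonomy cover, whose volume is $N$. So there are at most $CN$ of them, and the Cauchy estimates finish the proof.
\end{proof}

We keep the hypothesis that $\F$ is dense enough. From now on transversals carry the metric $\Omega$, for which holonomy maps are isometries.

\begin{defi}
Let $\gamma$ be a holonomy map from a transversal at $x$ to itself, with $\gamma(x)$ close to $x$. Its \emph{displacement} is
\[ \ell_x(\gamma)=\big(\exp_x^{-1}\gamma(x),\ P^{-1}D_x\gamma-\mathrm{Id}\big)\in\NN_x\oplus\mathrm{End}\,\NN_x, \]
where $P$ is parallel transport from $x$ to $\gamma(x)$. This space has real dimension $m=2q+2q^2$. We denote by $\Gamma_x$ the set of those $\gamma$ whose displacement is less than a fixed small effective constant, and by $\varepsilon$ the infimum of $|\ell_x(\gamma)|$ over all $x$ and all $\gamma\in\Gamma_x\setminus\{\mathrm{id}\}$.
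\end{defi}

\begin{rem}\label{rem:disp}
The formula $\gamma(\exp_xv)=\exp_{\gamma(x)}(D_x\gamma(v))$ and Corollary \ref{cor:geom} show that the $C^2$ norm of $\gamma-\mathrm{id}$ on a ball of effective radius is comparable to $|\ell_x(\gamma)|$. This has two consequences.

First, $\ell_x$ is additive up to a quadratic error:
\[ |\ell_x(\gamma\gamma')-\ell_x(\gamma)-\ell_x(\gamma')|\leq C(|\ell_x(\gamma)|+|\ell_x(\gamma')|)^2. \]
Second, $\gamma$ can be \emph{transported} along any path in $X$, by moving the base point and conjugating by the transition maps, as long as its displacement stays small. Transport respects products. Along a path of length $l$ it changes $|\ell|$ by a factor between $C^{-l-1}$ and $C^{l+1}$. Along a leaf it is conjugation by holonomy, and $\ell$ is equivariant.
\end{rem}

\begin{rem}\label{rem:eps}
If $N\geq C$, then $0<\varepsilon\leq CN^{-1/m}$. Indeed, the plaques cover the holonomy cover of a leaf, so there are at least $N/C$ holonomy germs from a given point to some $U_i$. Their $1$-jets lie in a bounded subset of $\mathbb R^m$. Two of them, $\delta_1\neq\delta_2$, have jets at distance at most $CN^{-1/m}$, and $\delta_2\delta_1^{-1}$ gives the upper bound. Positivity follows from the compactness of $X$: near the centre of a chart $U/G$, a holonomy map of very small displacement belongs to the finite group $G$, and so it is the identity.
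\end{rem}

\begin{pro}\label{pro:global}
If $\F$ is dense enough, there are effective $\varepsilon_0>0$ and $C_0$ with the following property. If $\varepsilon\leq\varepsilon_0$, then there are a connected \'etale cover $X'\to X$ of degree at most $C_0$, defined by a subgroup of $\Pi$, and a family of maps $\gamma_x\in\Gamma_x\setminus\{\mathrm{id}\}$, indexed by $x\in X'$, that is invariant under transport and satisfies $|\ell_x(\gamma_x)|\leq C_0\varepsilon$.
\end{pro}

\begin{proof}
Put $\lambda=\ell/\varepsilon$ and call $|\lambda(\gamma)|$ the \emph{size} of $\gamma$. Only the identity has size less than $1$. Choose $x_0$ and $\gamma_0\in\Gamma_{x_0}$ of size between $1$ and $2$. Let $\mu$ be Minkowski's bound for the order of a finite subgroup of $\mathrm{GL}_m(\Q)$. Let $l$ be an effective bound for the diameter of the connected covers of $X$ of degree at most $\mu$. Choose an integer $C_0\geq\mu$ so that transport along paths of length at most $l+1$ changes sizes by a factor of at most $C_0/2$.

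We use a large effective integer $T$, chosen after all the other constants except $\varepsilon_0$. By Remark \ref{rem:disp}, we can take $\varepsilon_0$ so small that
\begin{equation}\label{equ:lin}
\Big|\lambda(\gamma_1^{a_1}\cdots\gamma_j^{a_j})-\sum a_i\lambda(\gamma_i)\Big|\leq\frac1T
\end{equation}
whenever $j\leq m+1$ and the sizes of the $\gamma_i$ and the integers $|a_i|$ are at most $T$. We may also assume that these products can be transported along paths of length at most $l+1$. In particular, for such data,
\begin{equation}\label{equ:gap}
\Big|\sum a_i\lambda(\gamma_i)\Big|\leq\frac12\quad\Longrightarrow\quad\gamma_1^{a_1}\cdots\gamma_j^{a_j}=\mathrm{id}\ \text{ and }\ \Big|\sum a_i\lambda(\gamma_i)\Big|\leq\frac1T .
\end{equation}

\emph{Step 1: frames.} Say that $\gamma_1,\dots,\gamma_k\in\Gamma_x$ are \emph{$R$-independent} if their sizes are at most $R$ and $|\sum t_i\lambda(\gamma_i)|\geq\max|t_i|/R$ for all $t\in\mathbb R^k$. Let $k(R)$ be the largest length of such a tuple, over all $x$. For $R\geq2$ this is a nondecreasing function with values in $\{1,\dots,m\}$. Set
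\[ S=4C_0R,\qquad Q=8mS,\qquad\Phi(R)=16S^2Q^m . \]
Iterating $\Phi$ at most $m$ times, starting at $2$, we find an effectively bounded $R$ such that $k(R)=k(\Phi(R))$. Denote this value by $k$, and call an $S$-independent $k$-tuple a \emph{frame}.

Transport an $R$-independent $k$-tuple from a point $x$ to any point $y$, along a path of length at most $l$. Applying \eqref{equ:lin} at both points gives
\[ \Big|\sum a_i\lambda_y(\gamma_i)\Big|\geq\frac{\max|a_i|}{C_0R}-\frac2T\qquad(a_i\in\mathbb Z,\ |a_i|\leq T). \]
Approximating real unit vectors by vectors $a/T$, we see that the tuple is $2C_0R$-independent at $y$. It is therefore a frame at all points near $y$.

\emph{Step 2: coordinates.} Let $(\gamma_i)$ be a frame at $x$ and let $\gamma\in\Gamma_x$ have size at most $S$. The enlarged tuple is not $\Phi(R)$-independent, so
\[ \Big|t_0\lambda(\gamma)-\sum t_i\lambda(\gamma_i)\Big|<\frac1{\Phi(R)} \]
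for some real vector $(t_0,\dots,t_k)$ of maximum norm $1$. The independence of the frame forces $|t_0|\geq1/(2S^2)$. Dirichlet's theorem provides integers $1\leq a_0\leq Q^m$ and $a_i$ with $|a_0t_i/t_0-a_i|\leq1/Q$. Then
\[ \Big|a_0\lambda(\gamma)-\sum a_i\lambda(\gamma_i)\Big|\leq\frac{2S^2Q^m}{\Phi(R)}+\frac{mS}Q=\frac14 . \]
By \eqref{equ:gap}, the vector $c(\gamma)=(a_i/a_0)_i\in\Q^k$ satisfies
\begin{equation}\label{equ:coord}
\Big|\lambda(\gamma)-\sum c_i(\gamma)\lambda(\gamma_i)\Big|\leq\frac1T .
\end{equation}

Rational vectors with effectively bounded denominators are equal if they are at distance $O(1/T)$. Hence \eqref{equ:coord} determines $c(\gamma)$ among the vectors with denominator at most $Q^m$. For the same reason $c(\gamma)$ is locally constant under simultaneous transport of $\gamma$ and the frame. Also, if $c'$ denotes the coordinates in a second frame, then $c'(\gamma)=\sum c_i(\gamma)c'(\gamma_i)$. Finally, $c$ is injective by \eqref{equ:gap}.

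\emph{Step 3: monodromy.} By Step 2, frames are local bases of a local system $V$ of $\Q$-vector spaces of rank $k$. The construction commutes with conjugation by holonomy, so $V$ is a local system on $\B$. Its monodromy is finite by \eqref{equ:fin}, and it becomes trivial on a cover $X'$ of degree at most $\mu$.

Transport $\gamma_0$ from a lift of $x_0$ along paths in $X'$ of length at most $l+1$. Its size stays at most $C_0\leq S$, so its coordinates describe a flat section of $V$. Since $V$ is trivial on $X'$ and coordinates are injective, the result depends only on the endpoint. This is the required family.
\end{proof}

We can now remove the density hypothesis.

\begin{teo}\label{teo:key}
There is an effective $D$ such that, if $\F$ is algebraically integrable and $q\geq1$, then $\F$ is not $D$-dense.
\end{teo}

\begin{proof}
We can test whether $\F$ is $D_2$-dense, and we are done if it is not. Suppose it is. If $N$ is below a suitable effective bound, a leaf is a proper invariant subvariety of effective degree. Otherwise $\varepsilon\leq\varepsilon_0$ by Remark \ref{rem:eps}, and Proposition \ref{pro:global} provides a cover $X'$ and a family $\gamma$.

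We claim that $\gamma_x(x)=x$ for some $x\in X'$. On a transversal, let $g_\tau(z)$, $0\leq\tau\leq1$, be the short geodesic from $z$ to $\gamma(z)$. Consider the flux form
\[ \beta_z(v)=\int_0^1\Omega\big(\partial_\tau g_\tau(z),D_zg_\tau(v)\big)\,d\tau . \]
These forms are compatible with the transition maps, so they define a real basic $1$-form $\beta$ on $X'$. The homotopy formula gives $d\beta=\gamma^*\Omega-\Omega=0$.

Let $\xi=\exp_z^{-1}\gamma(z)$. The map $D_zg_\tau$ differs from parallel transport by at most $C\varepsilon$, and parallel transport is complex linear because $\Omega$ is K\"ahler. After decreasing $\varepsilon_0$, we obtain
\[ \beta_z(i\xi)\geq\tfrac12\,\Omega(\xi,i\xi). \]
If the claim were false, $\beta$ would have no zeros, so it would not be exact on the compact manifold $X'$. It vanishes along the leaves, so its periods would give a nonzero homomorphism to $\mathbb R$ from a subgroup of finite index of $\Pi$. This contradicts \eqref{equ:fin}.

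Thus $\Sigma=\{x\in X':\gamma_x(x)=x\}$ is a nonempty closed invariant analytic subset. It is proper because no $\gamma_x$ is the identity. By Corollary \ref{cor:geom}, $X'$ is covered by an effective number of products of a plaque and a small convex transversal ball. In such a ball the fixed set of an isometry is empty or connected and totally geodesic, since it contains the geodesic joining any two of its points. It therefore lies in the exponential image of a ball in its tangent space, and has effectively bounded volume. So a connected component of $\Sigma$ projects onto a proper invariant subvariety of $X$ of effectively bounded degree.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We no longer assume that $\F$ is algebraically integrable. The case of rank zero is trivial. Whenever the procedure shows that $\F$ is not algebraically integrable, it returns $b(X,\F)=1$.

If $q\geq1$, compute the integer $D$ of Theorem \ref{teo:key} and test $D$-density. If $\F$ is $D$-dense, it is not algebraically integrable. Otherwise Remark \ref{rem:dense} provides a nonzero section over $\Qb$ that vanishes on a leaf. The common zeros of all its leafwise derivatives form a nonempty proper invariant algebraic subset. An invariant analytic set is locally the product of a plaque and an analytic subset of a transversal, so its irreducible components and its singular locus are invariant. Passing to these repeatedly, we compute a smooth connected invariant subvariety $X_1\subsetneq X$.

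The restriction of $\F$ to $X_1$ is nonsingular, has the same rank and smaller codimension, and is algebraically integrable if $\F$ is. After at most $q$ repetitions we have either disproved integrability or found a compact leaf $F$ defined over $\Qb$.

The linear holonomy group of $F$ in $X$ is the monodromy group of the Bott connection on $\NN|_F$. By the Lefschetz theorem it does not change on restricting to a smooth curve section of $F$. Singer's algorithm \cite{Sin} decides whether all the solutions of this linear equation are algebraic. If they are not, $\F$ is not algebraically integrable. If they are, we find them by enumeration and compute the order $e$ of the monodromy group. When $\F$ is algebraically integrable, the holonomy group of $F$ is finite, hence isomorphic to its linear part, and so $N=e\deg F$. We return $b(X,\F)=e\deg F$.

Finally, $\F$ is algebraically integrable if and only if every point of $X$ lies on an invariant subvariety of dimension $r$ and degree at most $b(X,\F)$. This is decided by elimination on Chow varieties.
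\end{proof}

\begin{rem}\label{rem:sing}
The absence of singularities is essential in two places. In Proposition \ref{pro:mass} it makes $f$ a fibre bundle. In Theorem \ref{teo:lip} it ensures that all the ramification comes from tangencies with $Y$. For a singular foliation the quotient map may have base points, and a fibre may have components of different multiplicities, which create further ramification. On surfaces this ramification is controlled in \cite{HLZ}. We have no such control in higher codimension.
\end{rem}

The algebraicity of the general leaf is invariant under generically finite pull-back. Enumerating dominant generically finite rational maps from projective manifolds until the pull-back is nonsingular, we obtain the following consequence.

\begin{cor}\label{cor:virtual}
Fix $q_0$. There is a procedure that decides algebraic integrability for every foliation over $\Qb$ of codimension at most $q_0$, singular or not, that has a nonsingular pull-back to a projective manifold under a dominant generically finite rational map over $\Qb$. The map need not be given.
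\end{cor}

\end{document}
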